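# A computer-free construction of triaxial Einstein metrics on $\mathcal O(-4)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. S. Wang used rigorous numerics to construct $SU(2)$-invariant conformally compact Einstein metrics on $\mathcal O(-4)\to\mathbb{CP}^1$, for initial data $(h,b_1)$ in an unspecified neighbourhood of $(1.5,0.1)$. We give a short proof by hand. It covers the whole region $h>1$, $0<b_1<h/12$.

## 1. Introduction

Let $\sigma_1,\sigma_2,\sigma_3$ be left-invariant forms on $SU(2)$ with $d\sigma_i=\sigma_j\wedge\sigma_k$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The complement of the zero section in $\mathcal O(-4)$ is $(0,\infty)\times SU(2)/\mathbb Z_4$. On it we consider metrics
$$g=dt^2+a(t)^2\sigma_1^2+b(t)^2\sigma_2^2+c(t)^2\sigma_3^2 .$$
Write $(f_1,f_2,f_3)=(a,b,c)$ and
$$L_i=\frac{\dot f_i}{f_i},\qquad H=\sum L_i,\qquad R_i=\frac{f_i^4-(f_j^2-f_k^2)^2}{2a^2b^2c^2},\qquad S=\sum R_i .$$
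The equation $\operatorname{Ric}g=-3g$ is the system
$$\dot L_i=-HL_i+R_i+3, \tag{1}$$
$$H^2-|L|^2=S+6. \tag{2}$$
At the zero section we impose
$$a(0)=0,\quad \dot a(0)=2,\quad b(0)=c(0)=h>0,\quad \dot b(0)=-\dot c(0)=b_1. \tag{3}$$
A solution is understood to be $C^1$ up to $t=0$, and smooth and positive for $t>0$.

**Theorem.** *Let $U=\{(h,b_1): h>1,\ 0<b_1<h/12\}$. For every $(h,b_1)\in U$, the problem (1)–(3) has a unique solution on $[0,\infty)$. It defines a smooth, complete, conformally compact, $SU(2)$-invariant Einstein metric on $\mathcal O(-4)$. This metric is not Kähler, self-dual or anti-self-dual. Different points of $U$ give non-isometric metrics.*

### Previous results

The $U(2)$-invariant solutions, which have $b_1=0$, are explicit [1, 9]. Donovan [4] perturbed them to obtain complete metrics for parameters in an unquantified neighbourhood of part of the axis $b_1=0$.

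The main theorem of Wang [11] is the statement above for some unspecified open neighbourhood of $(1.5,0.1)$. Since $U$ is open and contains this point, our theorem contains Wang's. To my knowledge, the only previous proof is the computer-assisted one in [11]. It constructs a degree 110 Chebyshev approximation and certifies a residual below $10^{-32}$, using interval arithmetic and Sturm sequences at 2000 digits. It then applies a fixed point theorem and a computer-assisted Grönwall estimate at infinity.

### What is new

Our proof uses no approximate solution and no machine computation. It gives an explicit region in which both $h$ and $b_1$ are unbounded. We do not claim that this region is optimal.

We follow the signs of the six coefficients $A_i,B_i$ of the Levi-Civita connection on the bundles of self-dual and anti-self-dual 2-forms. Five of them are positive for small $t$. The two new steps are as follows.

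* The sixth coefficient becomes positive before $t=1/4$ (Proposition 3).
* Once all six are positive, the product $B_1B_2B_3$ is increasing and bounded. This forces an asymptotically hyperbolic end (Proposition 4).

The variables $A_i,B_i$ are classical [8, 3]. Broder [2] used their evolution equations and the preservation of their signs to study closed Einstein 4-manifolds; see also [5]. The identities (6) and the positivity argument in Lemma 2 appear there, and we reprove them. Apart from textbook material, we quote only the standard criterion for smoothness at the zero section, stated in §6.

## 2. The connection coefficients

Put
$$x_i=\frac{f_i}{f_jf_k},\qquad r_i=\frac{x_j+x_k-x_i}{2}.$$
Then
$$x_i=r_j+r_k,\qquad R_i=2r_jr_k,\qquad f_i=(x_jx_k)^{-1/2},\qquad \dot x_i=(L_i-L_j-L_k)x_i. \tag{4}$$
Define
$$A_i=L_i+r_i,\qquad B_i=L_i-r_i,\qquad \alpha_i=f_iA_i,\qquad \beta_i=f_iB_i,$$
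$$p_i=A_jA_k-x_iA_i=\frac{\alpha_j\alpha_k-\alpha_i}{f_jf_k},\qquad q_i=B_jB_k+x_iB_i=\frac{\beta_j\beta_k+\beta_i}{f_jf_k}. \tag{5}$$
Every solution of (1)–(2) satisfies
$$\dot\alpha_i=f_ip_i,\qquad \dot\beta_i=f_iq_i,\qquad q_1+q_2+q_3=3. \tag{6}$$
To see this, note that (2) reads $\sum(L_jL_k-r_jr_k)=3$. Expanding $\sum q_i$ gives the same sum, which proves the last identity. From (1), (2) and (4) we also get
$$\dot L_i+L_i^2=L_jL_k+r_jr_k-x_ir_i,\qquad \dot r_i+L_ir_i=L_jr_k+L_kr_j-x_iL_i .$$
Adding and subtracting these gives the first two identities.

The local theory at $t=0$ is standard (compare [6]). For completeness we prove the following lemma in §6.

**Lemma 1.** *For all $h>0$ and $b_1\in\mathbb R$, the problem (1)–(3) has a unique maximal solution, defined on some interval $[0,T)$. It is real-analytic, and $g$ extends smoothly over the zero section. At $t=0$,*
$$\alpha_1=3,\qquad \beta_1=1,\qquad A_2=A_3=0,\qquad \dot A_2=\dot A_3>0,\qquad B_2=-B_3=\frac{2b_1}{h}. \tag{7}$$

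From now on we work with this solution.

**Lemma 2.** *On $(0,T)$ we have $A_i>0$, and hence*
$$L_i>\tfrac12B_i. \tag{8}$$
*For each $t_0\in(0,T)$, the function $H$ is bounded above on $[t_0,T)$. If the $B_i$ are bounded below there, then $T=\infty$.*

*Proof.* By (7), all $\alpha_i$ are positive for small $t>0$. While they are positive, (6) gives $\dot\alpha_i\ge -x_i\alpha_i$, so none can reach zero. Since $2L_i=A_i+B_i$, we obtain (8).

Summing (1) and using (2) gives $\dot H=3-|L|^2\le 3-H^2/3$. Thus $H\le\max\{3,H(t_0)\}$ on $[t_0,T)$.

If the $B_i$ are bounded below, then so are the $L_i$. Their sum is bounded above, so they are bounded. If $T$ were finite, $(\log f_i,L_i)$ would stay in a compact set and the solution would extend past $T$. ∎

## 3. All six coefficients become positive

**Proposition 3.** *If $(h,b_1)\in U$, then $B_1,B_2,B_3$ are all positive at some time $t_0<\min\{T,1/4\}$.*

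*Proof.* Let $(0,\tau)$ be the largest interval with $\tau\le\min\{T,1/4\}$ on which
$$B_1>0,\qquad 0<B_2<1,\qquad -\tfrac14<B_3<0. \tag{9}$$
By (7), $\beta_1(0)=1$ and $0<B_2(0)=-B_3(0)<1/6$, so $\tau>0$. By Lemma 2, $\tau<T$.

On $(0,\tau)$, inequality (8) gives $L_1,L_2>0$ and $L_3>-1/8$. We make three estimates on this interval, using $e^s<1/(1-s)$ for $0<s<1$.

*Step 1: $-\frac14<q_1<\frac{16}{15}$.* The positive function $x_1B_1=\beta_1/(bc)$ starts at $h^{-2}<1$. Since $L_2+L_3=B_2+B_3+x_1$, its logarithmic derivative is
$$\frac{q_1}{B_1}-L_2-L_3=\frac{B_2B_3}{B_1}-B_2-B_3<\frac14 .$$
Hence $0<x_1B_1<e^{1/16}<16/15$. The claim follows from $q_1=x_1B_1+B_2B_3$ and $-1/4<B_2B_3<0$.

*Step 2: $b/c<\frac32$.* The ratio $b/c$ starts at $1$. Whenever $b\ge c$,
$$\frac{d}{dt}\log\frac bc=B_2-B_3-\frac{b^2-c^2}{abc}<\frac54 .$$
Hence $b/c\le e^{5/16}<16/11<3/2$.

*Step 3: $q_3>\frac7{10}$.* By (5),
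$$a(bq_3-cq_2)=(\beta_1-1)(\beta_2-\beta_3).$$
Substituting $q_2=3-q_1-q_3$ gives
$$q_3=\frac{c}{b+c}\,(3-q_1)+\frac{\beta_1-1}{a}\cdot\frac{bB_2-cB_3}{b+c}.$$
The last fraction lies in $(0,1)$ by (9). Since $a$ is increasing, Step 1 gives
$$\beta_1(t)-1=\int_0^t aq_1\,ds>-\frac{t\,a(t)}4>-\frac{a(t)}{16}.$$
By Steps 1 and 2, therefore,
$$q_3>\frac25\cdot\frac{29}{15}-\frac1{16}>\frac7{10}.$$

*Conclusion.* By (6), $\dot B_i=q_i-L_iB_i$. Thus on $(0,\tau)$,
$$\dot B_2<q_2=3-q_1-q_3<3,\qquad \dot B_3>\frac7{10}-\frac1{32}>\frac23 .$$
Integrating gives
$$B_2(\tau)<\frac16+\frac34<1,\qquad 0\ge B_3(\tau)>-\frac16+\frac23\tau .$$
In particular $\tau<1/4$ and $B_3(\tau)>-1/4$. At $\tau$ we also have $B_1B_2=q_3-x_3B_3\ge 7/10$, so $B_1$ and $B_2$ are still positive.

The only inequality in (9) that can fail at $\tau$ is therefore $B_3<0$. By maximality, $B_3(\tau)=0$. Since $\dot B_3(\tau)=q_3(\tau)>0$, any $t_0$ slightly larger than $\tau$ works. ∎

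## 4. Positivity implies conformal compactness

**Proposition 4.** *If $B_1,B_2,B_3>0$ at some time $t_0\in(0,T)$, then $T=\infty$. Moreover, $x_i\to0$ and $L_i\to1$ as $t\to\infty$.*

*Proof.* By (5) and (6), the $\beta_i$ increase as long as they are all positive. They therefore stay positive. Lemma 2 now gives $T=\infty$, and $0<L_i<H\le H_0$ on $[t_0,\infty)$ for some constant $H_0$.

The AM–GM inequality gives $\sum B_jB_k/B_i\ge\sum B_i=H-\frac12\sum x_i$. Hence
$$\frac{d}{dt}\log(B_1B_2B_3)=\sum\Big(\frac{B_jB_k}{B_i}+x_i-L_i\Big)\ \ge\ \frac12\sum x_i>0 .$$
On the other hand,
$$3(B_1B_2B_3)^{1/3}\le\sum B_i<H\le H_0 .$$
It follows that each $x_i$ is integrable on $[t_0,\infty)$, and that $H$ is bounded below by a positive constant.

By (4), $|\dot x_i|\le H_0x_i$. So $x_i$ has a limit, which must be $0$. Thus $R_i\to0$. From
$$\frac{d}{dt}(L_i-L_j)=-H(L_i-L_j)+R_i-R_j$$
and the lower bound on $H$, we get $L_i-L_j\to0$. Now (2) and $L_i>0$ give $L_i\to1$. ∎

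The next lemma is an ODE version of the Fefferman–Graham expansion [7].

**Lemma 5.** *Suppose that $x_i\to0$ and $L_i\to1$ as $t\to\infty$, and put $\rho=e^{-t}$. Then each $\rho f_i$ extends to $\rho=0$ as a positive real-analytic function of $\rho$.*

*Proof.* Put $y_i=L_i-1$ and $s=\sum y_i$. Equations (1) and (2) become
$$\dot y_i=-3y_i-s-sy_i+R_i,\qquad 4s=S+|y|^2-s^2 .$$
Use the second equation to replace the linear term $s$ in the first. Together with (4), this gives
$$\dot x=-x+G(x,y),\qquad \dot y=-3y+P(x)+Q(y).$$
Here $G_i=(y_i-y_j-y_k)x_i$ is bilinear, while $P_i=R_i-S/4$ and $Q_i=(s^2-|y|^2)/4-sy_i$ are quadratic forms.

Since $(x,y)\to0$, the function $E=|x|^2+|y|^2$ satisfies $\dot E\le -E$ for large $t$. In particular $y$ is integrable. Put $\xi=e^tx$ and $u=e^{2t}y$. Since $\frac{d}{dt}\log\xi_i=y_i-y_j-y_k$, each $\xi_i$ has a finite positive limit. Also $\dot u=-u+P(\xi)+O(|y||u|)$, so $u$ is bounded.

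Define $\eta$ by $u=P(\xi)+\rho\eta$. In the variable $\rho$, the equations become
$$\frac{d\xi}{d\rho}=-\rho\,G(\xi,u),\qquad \frac{d\eta}{d\rho}=dP_\xi\big(G(\xi,u)\big)-Q(u).$$
The right-hand sides are bounded, so $(\xi,\eta)$ has a limit as $\rho\to0$. They are also polynomials in $(\rho,\xi,\eta)$, so the solution extends analytically through $\rho=0$. Finally, $\rho f_i=(\xi_j\xi_k)^{-1/2}$ by (4). ∎

## 5. Proof of the Theorem

**Existence, uniqueness and conformal compactness.** Let $(h,b_1)\in U$. Lemma 1 and Propositions 3 and 4 give a unique solution on $[0,\infty)$, and hence a smooth Einstein metric $g$ on $\mathcal O(-4)$. It is complete because $t$ is a proper 1-Lipschitz function. By Lemma 5,
$$\rho^2g=d\rho^2+\sum(\rho f_i)^2\sigma_i^2$$
extends to a smooth metric up to the boundary $\rho=0$. So $g$ is conformally compact.

**Curvature.** In the coframe $e^0=dt$, $e^i=f_i\sigma_i$, the connection forms are $\omega_{i0}=L_ie^i$ and $\omega_{jk}=r_ie^i$. The structure equations and (6) give the curvature forms
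$$\Omega_{i0}+\Omega_{jk}=\dot\alpha_i\,dt\wedge\sigma_i+(\alpha_i-\alpha_j\alpha_k)\,\sigma_j\wedge\sigma_k=-p_i\,(e^i\wedge e^0+e^j\wedge e^k),$$
$$\Omega_{i0}-\Omega_{jk}=\dot\beta_i\,dt\wedge\sigma_i+(\beta_i+\beta_j\beta_k)\,\sigma_j\wedge\sigma_k=-q_i\,(e^i\wedge e^0-e^j\wedge e^k).$$
Thus the curvature operator has eigenvalues $-p_i$ and $-q_i$. The two halves of the Weyl tensor $W$ have eigenvalues $1-p_i$ and $1-q_i$ respectively.

By Proposition 4, $p_i,q_i\to1$, so the curvature operator is invertible for large $t$. The curvature operator of a Kähler surface annihilates the forms of type $(2,0)$. Hence $g$ is not Kähler.

By (5) and (7),
$$p_1(0)=-\frac3{h^2}<1,\qquad q_1(0)=\frac{1-4b_1^2}{h^2}<1 .$$
So neither half of $W$ vanishes at the zero section, and $g$ is neither self-dual nor anti-self-dual.

**Distinctness.** The function $|W|^2$ is analytic in $t$, positive at $t=0$, and tends to $0$ at infinity. It is therefore not constant on any open interval.

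An orbit of the identity component of the isometry group is connected and $SU(2)$-invariant, and $|W|^2$ is constant on it. It must therefore be a single level set of $t$. The zero section is the only two-dimensional such orbit, so any isometry between two of our metrics preserves it.

The zero section has area $4\pi h^2$. The sectional curvature of $g$ on its tangent planes is
$$-\frac{p_1(0)+q_1(0)}2=\frac{1+2b_1^2}{h^2}.$$
These two numbers determine $h>0$ and $b_1>0$. ∎

## 6. The local solution: proof of Lemma 1

Define $Y=(v,z,\ell,m,w,n)$ by
$$x_1=tv,\qquad x_{2,3}=\frac1{2t}+z\pm w,\qquad L_1=\frac1t+\ell,\qquad L_{2,3}=m\pm n .$$
Equation (1) and the last equation of (4) become
$$\begin{aligned}
\dot v&=(\ell-2m)v,\\
\dot z&=-(z+\ell/2)/t-\ell z+2nw,\\
\dot\ell&=-2(\ell+m)/t-(\ell+2m)\ell+3+t^2v^2/2-2w^2,\\
\dot m&=-m/t-(\ell+2m)m+3+v/2+tvz-t^2v^2/2,\\
\dot w&=(n-w)/t-\ell w+2nz,\\
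\dot n&=(w-n)/t-(\ell+2m)n+2wz-tvw .
\end{aligned}\tag{10}$$

For any solution of (1) and (3), the functions $R_1$ and $R_2+R_3$ are bounded near $0$. Integrating $\frac{d}{dt}(abc\,L_i)=abc\,(R_i+3)$ gives $L_2+L_3=O(t)$, and then $\dot a=2+O(t^2)$. Hence $Y$ is continuous at $0$, with
$$Y(0)=Y_0:=(2/h^2,\,0,\,0,\,0,\,b_1/h,\,b_1/h).$$

**Existence and uniqueness.** System (10) has the form $\dot Y=DY/t+F(t,Y)$, where $F$ is polynomial and $D$ is a constant matrix with $DY_0=0$. The matrix $D$ has three blocks: a zero block, a triangular block with diagonal $(-1,-2,-1)$, and a symmetric block with eigenvalues $0,-2$. So $s^{-D}$ is bounded for $0<s\le1$. The initial value problem is therefore equivalent to
$$Y(t)=Y_0+t\int_0^1s^{-D}F\big(st,Y(st)\big)\,ds .$$
For small $\varepsilon$, the right-hand side is a contraction of the ball $\sup|Y-Y_0|\le1$. This holds both for continuous functions on $[0,\varepsilon]$ and for holomorphic functions on $|t|<\varepsilon$. There is thus a unique local solution, and it is analytic.

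The functions $f_i=(x_jx_k)^{-1/2}$, defined for $t>0$, extend analytically through $0$ and satisfy (1) and (3). Ordinary ODE theory continues them uniquely and analytically to a maximal interval.

**The constraint.** Let $\Phi=H^2-|L|^2-S-6$. From (4) we get $\dot S=-2\sum R_iL_i$, and then (1) gives $\dot\Phi=-2H\Phi$. So $(abc)^2\Phi$ is constant. Since $abc=O(t)$ and $\Phi=O(1/t)$, this constant is zero. This proves (2).

**Smoothness.** We use the following standard criterion ([10]; see [5, §2], where the coframe differs from ours by a factor of 2). The metric $g$ extends smoothly over the zero section of $\mathcal O(-4)$ if
$$a^2=4t^2+t^4\phi_1(t^2),\qquad b^2+c^2=\phi_2(t^2),\qquad b^2-c^2=t\,\phi_3(t^2)$$
for smooth functions $\phi_i$ with $\phi_2(0)>0$.

The triple $(-a(-t),c(-t),b(-t))$ also solves (1) and (3). By uniqueness, $a$ is odd and $c(t)=b(-t)$. Together with analyticity, this gives the required form.

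**Initial values.** We have $r_1=1/(2t)+O(t)$ and $r_{2,3}=tv/2\mp w$. Hence $\alpha_1(0)=3$, $\beta_1(0)=1$, and
$$A_{2,3}=m+\tfrac12tv\pm(n-w),\qquad B_{2,3}=m-\tfrac12tv\pm(n+w).$$
Letting $t\to0$ in (10) gives $\dot m(0)=(3+h^{-2})/2$ and $\dot n(0)=\dot w(0)$. Therefore
$$A_{2,3}=\tfrac32(1+h^{-2})\,t+O(t^2),\qquad B_{2,3}(0)=\pm 2b_1/h .$$
This proves (7). ∎
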